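# A short proof of the Khartov–Zani theorem on the approximation complexity of additive random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khartov and Zani found the sharp asymptotics of the average case approximation complexity of non-homogeneous additive random fields as the dimension grows. We give a short, elementary proof based on the truncated trace $\sum_i\min(\mu_i,u)$ of the covariance operator. This quantity is additive over the coordinates, and it controls the complexity through two one-line inequalities. The proof removes the monotonicity hypothesis of the theorem and gives a two-sided bound in finite dimension. We also give a short proof of the logarithmic companion theorem under weaker hypotheses.

## 1. Introduction

### Setting

The setting is that of [KZ]. Let $X_1,X_2,\dots$ be centered random processes on $[0,1]$ with continuous covariance functions $\mathcal K_j$. Let $Y_d$ be a centered random element of $L_2([0,1]^d)$ with covariance function $\sum_{j\le d}\mathcal K_j(t_j,t'_j)$. Its *approximation complexity* $n_d=n_d(\varepsilon)$ is the least $n$ such that
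$$
\inf_{f_1,\dots,f_n\in L_2}\ \mathbb E\Bigl\|Y_d-\sum_{i\le n}(Y_d,f_i)f_i\Bigr\|^2\le\varepsilon^2\,\mathbb E\|Y_d\|^2 .
$$

As in [KZ], we assume throughout that the constant $1$ is an eigenfunction of the covariance operator of each $X_j$. Denote its eigenvalue by $\alpha_j$, and the remaining eigenvalues by $\lambda_{j1}\ge\lambda_{j2}\ge\dots\ge0$. Put
$$
s_j=\sum_k\lambda_{jk},\qquad S_d=\sum_{j\le d}s_j,\qquad T_d=S_d+\sum_{j\le d}\alpha_j,\qquad w_{dj}=\frac{s_j}{S_d}.
$$
Assumptions 1 and 2 of [KZ] are:

* **(A1)** $S_d/T_d\to\varepsilon_0^2$ for some $\varepsilon_0\in(0,1]$.
* **(A2)** $\max_{j\le d}\lambda_{j1}=o(S_d)$.

Fix $\varepsilon\in(0,\varepsilon_0)$ and write $p=1-(\varepsilon/\varepsilon_0)^2\in(0,1)$.

We identify a probability law $H$ on $\mathbb R$ with its distribution function, and set $H^{-1}(t)=\inf\{x:H(x)\ge t\}$. Weak convergence is written $\Rightarrow$. Given a real sequence $(\ell_j)$, define the laws
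$$
U_j=\sum_{k:\,\lambda_{jk}>0}\frac{\lambda_{jk}}{s_j}\,\delta_{-\ln\lambda_{jk}-\ell_j}.
$$
If $s_j=0$, put $U_j=\delta_0$; such an index has weight $w_{dj}=0$.

### The theorem

**Theorem A.** *Assume (A1) and (A2). Suppose that, for some real sequences $(\ell_j)$, $(a_d)$ and probability laws $U$, $V$,*
$$
U_j\Rightarrow U,\qquad V_d:=\sum_{j\le d}w_{dj}\,\delta_{\ell_j-a_d}\Rightarrow V .
$$
*Let $F=U*V$ and $G(y)=\int_0^y\exp\{F^{-1}(t)\}\,dt$. Then*
$$
n_d(\varepsilon)\sim e^{a_d}S_d\,G(p),\qquad d\to\infty .
$$

This contains the main theorem of Khartov and Zani [KZ, Theorem 2]. They require in addition that $(\ell_j)$ be monotone, with direction $\mathfrak s=\pm1$, and they write the second condition as $\sum_jw_{dj}\delta_{\mathfrak s(\ell_j-a_d)}\Rightarrow W$. That is our condition, with $V$ the image of $W$ under $v\mapsto\mathfrak sv$. Then $F(x)=\int U(x-\mathfrak sv)\,dW(v)$, as in their statement.

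### Previous work

Homogeneous additive fields were studied by Lifshits and Zani [LZ]. Khartov [K] gave a general criterion for logarithmic asymptotics of the complexity. The only proof of the sharp theorem that I know is the original one. The later papers [KZ2] and [CW] treat related questions and quote results of [KZ] without reproving them.

The original proof has four parts:

1. An exact integral formula for $n_d$, obtained by grouping equal eigenvalues and computing a counting function and a defect term.
2. Weak convergence of the pooled eigenvalue distribution. This is proved by a quantile coupling on the unit square, using the monotonicity of $(\ell_j)$ and an analysis of exceptional sets.
3. Passage to the limit in the integral formula.
4. A separate proposition showing that $n_d\to\infty$.

Parts 2 and 3 use the equivalence between weak convergence and convergence of quantiles three times, and dominated convergence twice.

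### What is new

The proof in Section 2 does without parts 1–3, and part 4 becomes one inequality. It uses no exact formula, no limit theorem for the pooled distribution, no coupling and no convergence of quantiles. The hypotheses of weak convergence are applied only to the bounded continuous functions $z\mapsto\min(1,ue^z)$. Hence multiple eigenvalues, atoms and continuity sets need no discussion.

The monotonicity hypothesis disappears, and we obtain the finite-dimensional bound (7). Dropping monotonicity does enlarge the scope of the theorem. For example, let $\alpha_j=0$ and let $X_j$ have a single positive eigenvalue, equal to $1$ for odd $j$ and $2$ for even $j$. Theorem A applies with $\ell_j=-\ln\lambda_{j1}$ and $a_d=0$, while no monotone $(\ell_j)$ makes $U_j$ converge.

The tool itself is classical. The duality between truncated sums and sums of largest terms underlies majorization theory. It appears as the conjugacy of integrated distribution and quantile functions [OR, GB], and as a variational formula in hypothesis testing [EF]. The truncated trace is also the distortion in Gaussian reverse water-filling. Our contribution is its use for this theorem, and we prove the form we need.

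Section 3 proves the logarithmic theorem of [KZ], and Section 4 derives its remaining three theorems. Neither section is needed for Theorem A.

## 2. Proof of Theorem A

### 2.1. The standard reduction to eigenvalues

Like [KZ], we start from the optimality of the Karhunen–Loève expansion [WW]: for a centered square-integrable random element of a separable Hilbert space, the least mean square error of a rank $n$ linear approximation is the sum of all covariance eigenvalues except the $n$ largest.

Expand $\mathcal K_j(t,t')=\alpha_j+\sum_k\lambda_{jk}\psi_{jk}(t)\psi_{jk}(t')$ in orthonormal eigenfunctions. The $\psi_{jk}$ have mean zero, so the functions $1$ and $\psi_{jk}(t_j)$ are orthonormal in $L_2([0,1]^d)$. Summing over $j\le d$ therefore diagonalizes the covariance of $Y_d$. Apart from zeros, its eigenvalues are $\sum_{j\le d}\alpha_j$ and the $\lambda_{jk}$ with $j\le d$. Thus $n_d$ is the least number of eigenvalues whose removal leaves a sum of at most
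$$
\varepsilon^2T_d=(1-p_d)S_d,\qquad\text{where } p_d:=1-\varepsilon^2T_d/S_d\to p .
$$
We consider only $d$ with $S_d>0$ and $p_d>0$, which holds for all large $d$.

Let $m_d$ be the least number of the $\lambda_{jk}$, $j\le d$, whose removal leaves the remaining $\lambda_{jk}$ with a sum of at most $(1-p_d)S_d$. The two lists differ by one entry, so
$$
m_d\le n_d\le m_d+1. \tag{1}
$$

### 2.2. The truncated trace controls the complexity

**Lemma.** *Let $\mu_1\ge\mu_2\ge\dots\ge0$ have sum $S\in(0,\infty)$, and put $r(n)=S^{-1}\sum_{i>n}\mu_i$. Let $q\in(0,1)$, and let $m$ be the least integer with $r(m)\le1-q$. Let $g:(0,1)\to(0,\infty)$ be non-decreasing, and put*
$$
K(u)=\frac1S\sum_i\min(\mu_i,u),\qquad L(u)=\int_0^1\min\bigl(1,ug(t)\bigr)\,dt .
$$
*If $|K(u)-L(u)|\le\Delta<\min(q,1-q)$ for all $u>0$, then*
$$
S\int_0^{q-\Delta}g\ \le\ m\ <\ 1+S\int_0^{q+\Delta}g .
$$

*Proof.* A minimum is at most either of its arguments. Since $(\mu_i)$ and $g$ are monotone, for every integer $n\ge0$ and every $y\in(0,1)$ we get
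$$
K(u)\le \frac{un}{S}+r(n),\qquad\text{with equality at }u=\mu_{n+1}, \tag{2}
$$
$$
L(u)\le u\int_0^yg+1-y,\qquad\text{with equality at }u=1/g(y). \tag{3}
$$
At $u=1/g(q-\Delta)$, the equality in (3) and the inequality in (2) give
$$
u\int_0^{q-\Delta}g+1-q\ =\ L(u)-\Delta\ \le\ K(u)\ \le\ \frac{um}{S}+1-q .
$$
This is the lower bound.

Next, $m\ge1$ and $r(m-1)>1-q\ge r(m)$, so $\mu_m>0$. At $u=\mu_m$, the equality in (2) and the inequality in (3) give
$$
\frac{u(m-1)}{S}+1-q\ <\ K(u)\ \le\ L(u)+\Delta\ \le\ u\int_0^{q+\Delta}g+1-q .
$$
This is the upper bound. ∎

### 2.3. Adding over the coordinates

For a probability law $H$ and $u>0$, put
$$
\phi_H(u)=\int\min(1,ue^z)\,dH(z)=\int_0^1\min\bigl(1,ue^{H^{-1}(t)}\bigr)\,dt .
$$
The integrals agree because $H^{-1}$ has law $H$ under Lebesgue measure on $(0,1)$. The function $\phi_H$ is continuous and non-decreasing, with limits $0$ at $0$ and $1$ at $\infty$. We need one fact about it:
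$$
\text{if } H_n\Rightarrow H,\quad\text{then}\quad \|\phi_{H_n}-\phi_H\|_\infty\to0. \tag{4}
$$
Pointwise convergence holds because the integrand is bounded and continuous. Uniformity follows by Pólya's argument: choose $u_i$ with $\phi_H(u_i)=i/N$ for $0<i<N$. By monotonicity, the norm in (4) is at most $1/N+\max_i|\phi_{H_n}(u_i)-\phi_H(u_i)|$.

Apply the Lemma to the numbers $\lambda_{jk}$, $j\le d$, with $q=p_d$ and $g=e^{a_d+F^{-1}}$. The sum defining $K$ does not depend on the order of its terms, and $\min(\lambda,u)=\lambda\min(1,u/\lambda)$ for $\lambda>0$. Hence
$$
K(u)=\sum_{j\le d}w_{dj}\,\phi_{U_j}(ue^{\ell_j}),\qquad
L(u)=\phi_{U*V}(ue^{a_d})=\int\phi_V(ue^{a_d+z})\,dU(z).
$$
Replacing every $U_j$ by $U$ in $K$ gives the same function as replacing $V$ by $V_d$ in $L$, namely
$$
\sum_{j\le d}w_{dj}\int\min(1,ue^{\ell_j+z})\,dU(z).
$$
The triangle inequality therefore gives
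$$
\|K-L\|_\infty\le\Delta_d:=\sum_{j\le d}w_{dj}\,\|\phi_{U_j}-\phi_U\|_\infty+\|\phi_{V_d}-\phi_V\|_\infty . \tag{5}
$$
The sequence $\max_{j\le d}\lambda_{j1}$ is non-decreasing and eventually positive, so (A2) forces $S_d\to\infty$. For every fixed $N$, the sum in (5) is at most $S_N/S_d+\sup_{j>N}\|\phi_{U_j}-\phi_U\|_\infty$. So by (4),
$$
\Delta_d\to0. \tag{6}
$$
As soon as $\Delta_d<\min(p_d,1-p_d)$, the Lemma and (1) yield
$$
e^{a_d}S_d\,G(p_d-\Delta_d)\ \le\ n_d\ <\ e^{a_d}S_d\,G(p_d+\Delta_d)+2. \tag{7}
$$
The function $G$ is finite, positive and continuous on $(0,1)$, so $G(p_d\pm\Delta_d)\to G(p)>0$ by (6). Finally, the $m_d$ removed eigenvalues sum to at least $p_dS_d$, so by (A2)
$$
n_d\ge m_d\ge \frac{p_dS_d}{\max_{j\le d}\lambda_{j1}}\to\infty .
$$
Thus $n_d-2\sim n_d$, and (7) gives $n_d\sim e^{a_d}S_d\,G(p)$. ∎

**Remark.** The derivation of (7) uses no asymptotic hypothesis. The bound holds for any fixed $d$ and any choice of $U$, $V$, $(\ell_j)$, $a_d$ for which $\Delta_d<\min(p_d,1-p_d)$.

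## 3. The logarithmic theorem

**Theorem B.** *Assume (A1). Let $(\ell_j)$, $(a_d)$ be real sequences and let $0<b_d\to\infty$. Suppose that the family $(U_j)$ is tight and that, for a probability law $V$,*
$$
\sum_{j\le d}w_{dj}\,\delta_{(\ell_j-a_d)/b_d}\Rightarrow V .
$$
*If $V^{-1}$ is continuous at $p$, then*
$$
\ln n_d(\varepsilon)=\ln S_d+a_d+V^{-1}(p)\,b_d+o(b_d).
$$

This contains [KZ, Theorem 3], which also assumes (A2), monotonicity of $(\ell_j)$, and convergence of $(U_j)$ in place of tightness. Again $V$ is the image of their $W$ under $v\mapsto\mathfrak sv$. For $\mathfrak s=-1$ this means $V(x)=1-W(-x-0)$. The expression $1-W(x-0)$ in the 2017 preprint is a misprint, since it is not a distribution function.

The proof uses two standard counting bounds; compare [H, §1.3] and the proof of [K, Theorem 1].

*Proof.* Choose one of the eigenvalues $\lambda_{jk}$, $j\le d$, at random, with probability $\lambda_{jk}/S_d$. Let $J_d$ be its first index, let $Z_d$ be minus its logarithm, and let $F_d$ be the law of $Z_d$.

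We have $\mathbb P(J_d=j)=w_{dj}$. The law of $Z_d-\ell_{J_d}$ is the mixture $\sum_jw_{dj}U_j$, and these mixtures are tight. Thus $(Z_d-\ell_{J_d})/b_d\to0$ in probability, and Slutsky's lemma gives $(Z_d-a_d)/b_d\Rightarrow V$.

Take continuity points $x<V^{-1}(p)<x'$ of $V$. Then $V(x)<p<V(x')$, where the second inequality uses the continuity of $V^{-1}$ at $p$. Put $z=a_d+b_dx$ and $z'=a_d+b_dx'$, so that $F_d(z)\to V(x)$ and $F_d(z')\to V(x')$.

At most $S_de^{z'}$ of the $\lambda_{jk}$ are $\ge e^{-z'}$. Their sum is $S_dF_d(z')$, which is at least $p_dS_d$ for large $d$. On the other hand, any $m_d$ of the $\lambda_{jk}$ sum to at most $S_dF_d(z)+m_de^{-z}$. Therefore, for large $d$,
$$
\bigl(p_d-F_d(z)\bigr)\,S_de^{z}\ \le\ m_d\ \le\ S_de^{z'} .
$$
Here $p_d-F_d(z)\to p-V(x)>0$, and $m_d\le n_d\le2m_d$ by (1). Hence all limit points of $(\ln n_d-\ln S_d-a_d)/b_d$ lie in $[x,x']$. Let $x$ and $x'$ tend to $V^{-1}(p)$. ∎

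## 4. The remaining theorems of Khartov and Zani

We keep the notation $F_d$, $J_d$ from Section 3.

### The exact formula

Take $g=e^{F_d^{-1}}$ and $q=p_d$ in the Lemma. Then $K=L=\phi_{F_d}$, so we may take $\Delta=0$. Whenever $p_d\in(0,1)$, this gives
$$
m_d=\Bigl\lceil S_d\int_0^{p_d}\exp\{F_d^{-1}(t)\}\,dt\Bigr\rceil .
$$
Together with (1), this is [KZ, Theorem 1].

### Korobov kernels

Here $\lambda_{j,2k-1}=\lambda_{j,2k}=\beta_jk^{-\sigma_j}$ with $\beta_j>0$ and $\sigma_j>1$. Assume
$$
\beta_j\sim cj^{-\tau},\qquad \alpha_j/\beta_j\to\rho<\infty,\qquad\sigma_j\to\infty,
$$
where $c>0$ and $\tau\le1$. Then $s_j=2\beta_j\zeta(\sigma_j)\sim2cj^{-\tau}$. Since $S_d\to\infty$ and $\alpha_j/s_j\to\rho/2$, (A1) holds with $\varepsilon_0^2=1/(1+\rho/2)$.

Put $\ell_j=\ln(j^\tau/c)$. The law $U_j$ has mass $1/\zeta(\sigma_j)\to1$ at the point $\ln(cj^{-\tau}/\beta_j)\to0$. So $U_j\Rightarrow\delta_0$. Below, $\eta$ is uniform on $(0,1)$.

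*Case $\tau<1$.* We have $S_d\sim2cd^{1-\tau}/(1-\tau)$ and $\max_{j\le d}\beta_j=O(1+d^{-\tau})$, so (A2) holds. For $x\in(0,1)$,
$$
\mathbb P(J_d\le xd)=S_{\lfloor xd\rfloor}/S_d\to x^{1-\tau}.
$$
Take $a_d=\ell_d$. Then $\ell_{J_d}-a_d=\tau\ln(J_d/d)\Rightarrow\frac{\tau}{1-\tau}\ln\eta$. So $e^{F^{-1}(t)}$ equals $t^{\tau/(1-\tau)}$ if $\tau\ge0$, and $(1-t)^{\tau/(1-\tau)}$ if $\tau<0$. Since $e^{a_d}S_d\sim2d/(1-\tau)$, Theorem A gives
$$
n_d\sim
\begin{cases}
2d\,p^{1/(1-\tau)},&0\le\tau<1,\\[2pt]
2d\,\bigl(1-(1-p)^{1/(1-\tau)}\bigr),&\tau<0 .
\end{cases}
$$
This is [KZ, Theorem 4].

*Case $\tau=1$.* Now $S_d\sim2c\ln d$, so $\mathbb P(J_d\le d^x)\to x$ for $x\in(0,1)$. Hence $\ell_{J_d}/\ln d\Rightarrow\eta$. Theorem B with $a_d=0$ and $b_d=\ln d$ gives
$$
\ln n_d=p\ln d+o(\ln d).
$$
This is [KZ, Theorem 5].
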